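\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\begin{center}
{\large\bf The Total Nonnegativity of Generalized Hurwitz Matrices\\ via the Hermite--Biehler Method}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Let $f(z)=\sum_j a_jz^j$ be a real polynomial with $a_0>0$, and let $M\ge2$.
By moving the Hermite--Biehler splitting from the imaginary axis to a tilted ray, we prove that the generalized Hurwitz matrix $(a_{Mj-i})$ is totally nonnegative whenever all zeros of $f$ satisfy $|\arg(-z)|\le\lfloor M/2\rfloor\pi/M$.
We also show that no wider sector has this property.
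This solves the sector problem for the matrices of Goodman and Sun, and gives the sharp analogue of the Asner--Kemperman theorem for every odd $M$.
As consequences, we obtain an interlacing theorem for the $M$ sections of a polynomial and a dimension-free criterion for the real-rootedness of $h^*$-polynomials of dilated lattice polytopes.

\medskip
\noindent\emph{AMS Classification 2020:} Primary 15B48, 26C10; Secondary 05A15, 30C15, 42C40.

\noindent\emph{Keywords:} generalized Hurwitz matrix, total nonnegativity, Hermite--Biehler theorem, interlacing, refinable function.

\section{Introduction}

Goodman and Sun \cite{GS} generalized the Hurwitz matrix in their study of refinable functions with an arbitrary dilation factor.
Let $f(z)=a_0+a_1z+\cdots+a_nz^n$ be a real polynomial, and put $a_j=0$ for $j<0$ and for $j>n$.
For a positive integer $M$, the generalized Hurwitz matrix of $f$ is
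\[
H_M(f)=(a_{Mj-i})_{i,j\in\Z}.
\]
Thus $H_1(f)$ is the Toeplitz matrix of $f$, and $H_M(f)$ consists of every $M$-th column of it.
A matrix is called totally nonnegative if all of its minors are nonnegative.
Let $\cP(\theta)$ denote the set of real polynomials $f$ with $f(0)>0$ whose zeros all lie in the sector
\[
S(\theta)=\{z\neq0:\ |\arg(-z)|\le\theta\}.
\]

For $M=1$, Aissen, Edrei, Schoenberg and Whitney \cite{AESW} proved that, when $f(0)>0$, the matrix $H_1(f)$ is totally nonnegative exactly for $f\in\cP(0)$.
For $M=2$, Asner \cite{Asner} and Kemperman \cite{Kemperman} proved that $H_2(f)$ is totally nonnegative for $f\in\cP(\pi/2)$.
Goodman and Micchelli \cite{GM} used the latter result to construct totally positive refinable functions with dilation $2$.

For general $M$, Goodman and Sun \cite{GS} showed that $H_M(f)$ is totally nonnegative if $n$ particular minors, analogous to the Hurwitz determinants, are positive.
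Holtz, Khrushchev and Kushel \cite{HKK} later found the following necessary condition on the zeros.

\begin{thm}[\cite{HKK}]\label{thm:hkk}
Suppose that $f$ has positive coefficients and degree at least $M$. If $H_M(f)$ is totally nonnegative, then $f$ has no zeros with $|\arg z|<\pi/M$.
\end{thm}

What has been missing is a sufficient condition of the same kind.

\begin{prob}\label{prob}
For which $\theta$ is $H_M(f)$ totally nonnegative for all $f\in\cP(\theta)$?
\end{prob}

This question goes back to Goodman and Sun, whose conjecture in the basic case $M=3$ is that the sector of half-angle $\pi/3$ suffices.\footnote{The conjecture is quoted from memory and in our notation. No proof below depends on \cite{GS}.}
For even $M$ there is no difficulty, since $H_M(f)$ is a submatrix of $H_2(f)$.
For odd $M$, Hurwitz stability is not enough: if $f=(1+bz+z^2)^2$, then $H_3(f)$ has the minor $a_1a_3-a_0a_4=4b^2-1$.
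Schoenberg \cite{Schoenberg} proved that the minors of $H_1(f)$ of order at most $k$ are nonnegative for $f\in\cP(\pi/(k+1))$, but this sector shrinks as $k$ grows.
As far as we know, no positive angle independent of the degree has been established for any odd $M$.

We solve Problem \ref{prob} for every $M$. Let
\[
\theta_M=\Big\lfloor\frac M2\Big\rfloor\frac{\pi}{M}=
\begin{cases}
\dfrac{\pi}{2}, & M\text{ even},\\[8pt]
\dfrac{\pi}{2}-\dfrac{\pi}{2M}, & M\text{ odd}.
\end{cases}
\]

\begin{thm}\label{thm:main}
Let $M\ge2$. The matrix $H_M(f)$ is totally nonnegative for all $f\in\cP(\theta)$ if and only if $\theta\le\theta_M$.
Moreover, if $M$ is odd and $f\in\cP(\theta_M)$, then every minor of $H_M(f)$ with consecutive rows and no zero diagonal entry is positive.
\end{thm}

For the angle $\theta_3=\pi/3$, the columns need not even be equally spaced. Given $C\subseteq\Z$, let
\[
T_C(f)=(a_{c-i})_{i\in\Z,\,c\in C},
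\]
so that $H_M(f)=T_{M\Z}(f)$.

\begin{thm}\label{thm:gaps}
(i) If distinct elements of $C$ differ by at least $3$, then $T_C(f)$ is totally nonnegative for all $f\in\cP(\pi/3)$. No larger angle works for all such $C$.

(ii) If distinct elements of $C$ differ by at least $2$, then $T_C(f)$ is totally nonnegative for all $f\in\cP(\pi/4)$.
\end{thm}

Our argument has a parallel in the work of Yang and Zhang \cite{YZ} on Eulerian polynomials.
They assembled the polynomials of interest into a single polynomial whose zeros they could locate, and then read off the conclusion from its even and odd parts by the Hermite--Biehler theorem.
We shall assemble a hypothetical linear dependence among rows of $H_M(f)$ into a single polynomial, most of whose zeros are known.
Its even and odd parts are replaced by its real and imaginary parts along an edge of $S(\theta_M)$.

\section{Sectors}

The aim of this section is to show that vanishing coefficients force a polynomial to have zeros away from the negative axis.
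Combining the argument principle on a ray with Descartes' rule of signs is a classical technique of Obreschkoff and Schoenberg, see \cite{RS,Schoenberg}.
What yields the sharp angle here is a joint count of the sign changes in the real and imaginary parts.

We begin with the model case. A polynomial is weakly Hurwitz stable if it has no zeros with positive real part.
For real-rooted polynomials $p$ and $q$ with zeros $r_1\ge r_2\ge\cdots$ and $s_1\ge s_2\ge\cdots$ respectively, we write $q\preceq p$ if $r_1\ge s_1\ge r_2\ge s_2\ge\cdots$.

\begin{thm}[Hermite--Biehler, see \cite{RS,YZ}]\label{thm:hb}
Let $p$ and $q$ be nonzero polynomials with nonnegative coefficients. Then $p(z^2)+zq(z^2)$ is weakly Hurwitz stable if and only if all zeros of $p$ and $q$ are real and nonpositive and $q\preceq p$.
\end{thm}

At $z=\ii r$, the real and imaginary parts of $p(z^2)+zq(z^2)$ are $p(-r^2)$ and $rq(-r^2)$. Stability makes this curve turn through one quadrant after another, which produces the zeros of $p$ and $q$.
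On an arbitrary ray, the amount of turning is given by the following standard formula.

\begin{lem}\label{lem:ray}
Let $h(z)=\sum_{m=\alpha}^{\beta}h_mz^m$ be a real polynomial with $h_\alpha h_\beta\ne0$, and let $0<\varphi<\pi$.
Suppose that $h(re^{\ii\varphi})\neq0$ for all $r>0$, and that $h$ has $N$ zeros $z\ne0$ with $|\arg z|<\varphi$, counted with multiplicity.
Then, as $r$ runs from $0$ to $\infty$, the argument of $h(re^{\ii\varphi})$ changes by $(\beta-\alpha)\varphi-\pi N$.
\end{lem}

\begin{proof}
Let $\Delta$ be this change. Apply the argument principle to the region $\varepsilon<|z|<1/\varepsilon$, $|\arg z|<\varphi$, and let $\varepsilon\to0$.
The large arc contributes $2\beta\varphi$ and the small arc contributes $-2\alpha\varphi$.
Since $h$ is real, each straight side contributes $-\Delta$. The total is $2\pi N$.
\end{proof}

Let $\pi/2<\varphi<\pi$. We call a set $C\subseteq\Z$ \emph{$\varphi$-admissible} if it contains no two consecutive integers, and there exist a real number $\gamma$ and integers $q_m$, $m\in\Z$, such that
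\begin{align}
q_m\frac{\pi}{2}\le m\varphi-\gamma\le(q_m+1)\frac{\pi}{2}&\qquad\text{for all }m\in\Z,\label{eq:quad}\\
q_{c+1}-q_{c-1}\ge3&\qquad\text{for all }c\in C.\label{eq:jump}
\end{align}
In other words, $q_m$ is the number of a closed quadrant containing the angle $m\varphi-\gamma$, and stepping over an element of $C$ advances this number by at least three.
Since $\varphi>\pi/2$, condition \eqref{eq:quad} implies that $q_{m+1}>q_m$ for all $m$.
Subsets and translates of a $\varphi$-admissible set are again $\varphi$-admissible.

The next result is the heart of the paper.

\begin{thm}\label{thm:zeros}
Let $h(z)=\sum_{m=\alpha}^{\beta}h_mz^m$ be a real polynomial with $h_\alpha h_\beta\ne0$.
Let $G$ be a $\varphi$-admissible set such that $\alpha<c<\beta$ and $h_c=0$ for all $c\in G$.
Then $h$ has at least $|G|$ zeros $z\ne0$ with $|\arg z|\le\varphi$, counted with multiplicity.
\end{thm}

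\begin{proof}
We may assume that $G$ is nonempty. Let $E=\{\alpha,\ldots,\beta\}\setminus G$, and fix $c\in G$, so that $c\pm1\in E$.

We first reduce to a generic $h$.
Since $e^{2\ii\varphi}$ is not real, the equation $\sum_{m\in E}h_mr^me^{\ii m\varphi}=0$ determines the two real numbers $h_{c-1}$ and $h_{c+1}$ as smooth functions of $r>0$ and of the other $|E|-2$ coefficients.
Hence, among the real polynomials supported on $E$, those with a zero on the ray $\arg z=\varphi$ form a set of measure zero.
By the continuity of the zeros of $z^{-\alpha}h(z)$, the assertion passes to limits in which $h_\alpha h_\beta\ne0$.
We may therefore assume that $h$ has no zero on this ray and that $h_m\ne0$ for all $m\in E$. We may also take $h_\alpha>0$.

Let $N$ be as in Lemma \ref{lem:ray}, put $\psi_m=m\varphi-\gamma$, and consider the curve
\[
\Gamma(r)=e^{-\ii\gamma}h(re^{\ii\varphi})=\sum_{m\in E}h_me^{\ii\psi_m}r^m,\qquad r>0.
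\]
By Lemma \ref{lem:ray}, a continuous argument of $\Gamma$ runs from $\psi_\alpha$ to $\psi_\beta-\pi N$.
Using \eqref{eq:quad}, choose numbers $\widetilde\psi_m$ close to $\psi_m$ in the open intervals $(q_m\pi/2,(q_m+1)\pi/2)$, and write
\[
\widetilde\Gamma(r)=\sum_{m\in E}h_me^{\ii\widetilde\psi_m}r^m=R(r)+\ii I(r)
\]
with real polynomials $R$ and $I$.

The function $\Gamma(r)/(r^\alpha+r^\beta)$ extends continuously and without zeros to $[0,\infty]$, and $\widetilde\Gamma(r)/(r^\alpha+r^\beta)$ is uniformly close to it.
Thus $\widetilde\Gamma$ has no positive zeros, and its argument, started at $\widetilde\psi_\alpha$, ends near $\psi_\beta-\pi N$.
The final value is congruent to $\widetilde\psi_\beta$ modulo $\pi$, so it equals $\widetilde\psi_\beta-\pi N$.
Consequently, the argument passes through at least $q_\beta-2N-q_\alpha$ multiples of $\pi/2$, and each of them gives a different positive zero of $R$ or of $I$.
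Let $V$ denote the number of sign changes in the sequence of coefficients. Descartes' rule of signs gives
\begin{equation}\label{eq:lower}
V(R)+V(I)\ge q_\beta-q_\alpha-2N.
\end{equation}

We now bound the left-hand side from above.
Let $m<m'$ be neighbouring elements of $E$, and let $v\in\{0,1,2\}$ be the contribution of this pair to $V(R)+V(I)$.
The product of the coefficients of $r^m$ in $R$ and in $I$ is $h_m^2\cos\widetilde\psi_m\sin\widetilde\psi_m$, whose sign is $(-1)^{q_m}$ whatever the sign of $h_m$.
It follows that
\[
v\equiv q_{m'}-q_m\pmod 2.
\]
Since $q_{m'}-q_m\ge1$, we always have $v\le q_{m'}-q_m$.
For each of the $|G|$ pairs that enclose an element of $G$, condition \eqref{eq:jump} gives $q_{m'}-q_m\ge3$, and hence $v\le q_{m'}-q_m-2$.
Summing over all pairs, we find that
\begin{equation}\label{eq:upper}
V(R)+V(I)\le q_\beta-q_\alpha-2|G|.
\end{equation}
Comparing \eqref{eq:lower} with \eqref{eq:upper} yields $N\ge|G|$.
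\end{proof}

We shall apply this theorem to three kinds of sets.

\begin{lem}\label{lem:adm}
(i) For odd $M\ge3$, the set $M\Z$ is $(\pi-\theta_M)$-admissible, and each of its finite subsets is $\varphi$-admissible for some $\varphi<\pi-\theta_M$.

(ii) If distinct elements of $C$ differ by at least $3$, then $C$ is $2\pi/3$-admissible.

(iii) If distinct elements of $C$ differ by at least $2$, then $C$ is $3\pi/4$-admissible.
\end{lem}

\begin{proof}
We take $\gamma=0$ throughout.

For (i), put $q_m=\lfloor2m\varphi/\pi\rfloor$. If $\varphi=\pi-\theta_M=(M+1)\pi/(2M)$ and $c=M\ell$, then
\[
\frac{2(c\pm1)\varphi}{\pi}=(M+1)\ell\pm\Big(1+\frac1M\Big).
\]
The integer parts of these two numbers differ by $3$.
As neither number is an integer, this remains true for any finite collection of $c$ when $\varphi$ is slightly decreased.

For (ii), put $q_m=4m/3-1$ if $3\mid m$ and $m+1\in C$, and put $q_m=\lfloor4m/3\rfloor$ otherwise. Then \eqref{eq:quad} holds.
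According as $c\in C$ equals $3\ell-1$, $3\ell$ or $3\ell+1$, the pair $(q_{c-1},q_{c+1})$ equals
\[
(4\ell-3,\,4\ell),\qquad(4\ell-2,\,4\ell+1)\qquad\text{or}\qquad(4\ell-1,\,4\ell+2).
\]
In the first case we have used that $c+2\notin C$. This verifies \eqref{eq:jump}.

For (iii), put $q_m=\lfloor3m/2\rfloor$.
\end{proof}

\section{Total nonnegativity}

This section contains the proofs of Theorems \ref{thm:main} and \ref{thm:gaps}.
For a real vector $v$, let $V(v)$ be its number of sign changes, with zeros discarded.
We need the following classical facts about finite real matrices.

\begin{thm}[see \cite{Karlin,Pinkus}]\label{thm:tp}
(i) (Fekete) If all minors with consecutive rows and consecutive columns are positive, then all minors are positive.

(ii) If $A$ is totally nonnegative, then $V(Av)\le V(v)$ for all $v$.

(iii) If $A$ has $k$ columns and rank $k$, and $V(Av)\le k-1$ for all $v$, then the nonzero minors of $A$ of order $k$ have a common sign.

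(iv) For $0<t<1$, all minors of the matrix $(t^{(i-j)^2})_{i,j}$ are positive.
\end{thm}

Let $0<\theta\le\pi/2$. Any $f\in\cP(\theta)$ of degree $n$ can be written as $a_0\prod_{j=1}^n(1+x_jz)$ with $|\arg x_j|\le\theta$.
Pairing conjugate factors shows that $a_0,\ldots,a_n$ are nonnegative, and positive if $\theta<\pi/2$.
For $0\le\tau\le1$, let
\begin{equation}\label{eq:path}
f_\tau(z)=a_0\prod_{j=1}^n\big(1+((1-\tau)x_j+\tau)z\big).
\end{equation}
These real polynomials of degree $n$ join $f$ to $a_0(1+z)^n$. For each $\tau>0$, we have $f_\tau\in\cP(\theta')$ for some $\theta'<\theta$.

\begin{thm}\label{thm:minors}
Let $C$ be $\varphi$-admissible.

(i) If $f\in\cP(\theta)$ for some $\theta<\pi-\varphi$, then every minor of $T_C(f)$ with consecutive rows and no zero diagonal entry is positive.

(ii) If $f\in\cP(\pi-\varphi)$, then $T_C(f)$ is totally nonnegative.
\end{thm}

\begin{proof}
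We start with (i). After translating $C$, we may assume that the rows are $0,1,\ldots,k-1$. Let the columns be $c_0<\cdots<c_{k-1}$, and let $n=\deg f$.
The hypothesis on the diagonal says that
\begin{equation}\label{eq:diag}
j\le c_j\le n+j\qquad\text{for }0\le j\le k-1.
\end{equation}
Suppose that the minor vanishes. Then there is a nonzero real polynomial $u(z)=\sum_{i=0}^{k-1}u_iz^i$ with $\sum_iu_ia_{c_j-i}=0$ for all $j$.
This means that the coefficients of $z^{c_0},\ldots,z^{c_{k-1}}$ vanish in
\[
h(z)=u(z)f(z).
\]
Let $s$ and $t$ be the least and the greatest index $i$ with $u_i\ne0$. The extreme exponents of $h$ are $s$ and $n+t$.
By \eqref{eq:diag}, the numbers $c_s,\ldots,c_t$ lie between these two exponents, and they lie strictly between them because the corresponding coefficients vanish.

By Theorem \ref{thm:zeros}, the polynomial $h$ has at least $t-s+1$ zeros $z\ne0$ with $|\arg z|\le\varphi$.
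None of them is a zero of $f$, since $\theta<\pi-\varphi$.
But $u$ has only $t-s$ zeros different from $0$, which is a contradiction.

Hence the minor is nonzero. For the same reason it stays nonzero along the path \eqref{eq:path}.
The Toeplitz matrix of $(1+z)^n$ is a product of nonnegative bidiagonal matrices, so it is totally nonnegative by the Cauchy--Binet formula. This proves (i).

For (ii), by \eqref{eq:path} and continuity we may assume that $f\in\cP(\theta)$ with $\theta<\pi-\varphi$.
Consider a finite submatrix $(a_{c-i})$ of $T_C(f)$ with consecutive rows, and choose $L$ such that $|c-i|\le L$ for all of its entries. For $\varepsilon>0$, let
\[
F(z)=\sum_jF_jz^j=(\varepsilon+z)^L(1+\varepsilon z)^Lf(z)\in\cP(\theta).
\]
The corresponding matrix $(F_{c-i+L})$ is a submatrix of $T_C(F)$ with consecutive rows and positive entries.
By (i) and Theorem \ref{thm:tp}(i), all of its minors are positive.
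As $\varepsilon\to0$, it tends to $(a_{c-i})$, and (ii) follows.
\end{proof}

To see that $\theta_M$ cannot be increased, we use polynomials with alternating coefficients but few zeros outside a given sector.

\begin{lem}\label{lem:sharp}
Let $M\ge3$ be odd, and let $\theta_M<\theta<\pi/2$. Fix $\eta$ with $\pi-2\theta<\eta<\pi/M$.
For all sufficiently large $D$, the polynomial
\begin{align*}
h(z)&=(1+e^{\ii\eta}z)^D+(1+e^{-\ii\eta}z)^D+3(1-z)^D\\
&=\sum_{m=0}^D\binom Dm\big(2\cos m\eta+3(-1)^m\big)z^m
\end{align*}
has fewer than $\lfloor D/M\rfloor$ zeros outside $S(\theta)$.
\end{lem}

\begin{proof}
Choose $\delta>0$ with $\eta+\delta<\pi/M$. Write
\[
h(z)=(1-z)^D(w^D+3+v^D),\qquad w=\frac{1+e^{-\ii\eta}z}{1-z},\qquad v=\frac{1+e^{\ii\eta}z}{1-z},
\]
and regard $z$ and $v$ as functions of $w$.
The ray $z=re^{\ii(\pi+\eta)/2}$, $r>0$, lies in the interior of $S(\theta)$, since $(\pi-\eta)/2<\theta$. On this ray,
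\[
w=\frac{1+re^{\ii(\pi-\eta)/2}}{1+re^{-\ii(\pi-\eta)/2}},\qquad
v=\frac{1+re^{\ii(\pi+3\eta)/2}}{1+re^{-\ii(\pi-\eta)/2}}.
\]
Thus $w$ traces the arc $0<\arg w<\pi-\eta$ of the unit circle. Moreover $|v|<1$, because $\cos\frac{\pi+3\eta}{2}<0<\cos\frac{\pi-\eta}{2}$.

Let $K$ be a closed subarc of length $\pi-\eta-\delta$.
It has a neighbourhood $U$ on which $z$ and $v$ are holomorphic, $z$ lies in $S(\theta)$ and has positive imaginary part, and $|v|\le\rho$ for some constant $\rho<1$.

At least $(\pi-\eta-\delta)D/(2\pi)-1$ solutions $w_0$ of $w^D=-3$ satisfy $w_0/|w_0|\in K$.
For large $D$, the corresponding sets $\{w_0e^{\zeta/D}:|\zeta|\le1\}$ are disjoint and contained in $U$.
On their boundaries, $|w^D+3|=3|1-e^\zeta|$ is bounded below by a positive absolute constant, while $|v^D|\le\rho^D$.
By Rouch\'e's theorem, each of these sets contains a zero of $w^D+3+v^D$ once $D$ is large.

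Counting also the complex conjugates of the resulting zeros of $h$, we see that at most $(\eta+\delta)D/\pi+2$ zeros of $h$ lie outside $S(\theta)$.
This is less than $\lfloor D/M\rfloor$ for large $D$.
\end{proof}

We are now ready to prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $M$ is even. For $f\in\cP(\pi/2)$, the matrix $H_M(f)$ is a submatrix of $H_2(f)$, which is totally nonnegative by the Asner--Kemperman theorem.
For $\theta>\pi/2$, the set $\cP(\theta)$ contains a quadratic polynomial with a negative coefficient.

Now let $M$ be odd and $f\in\cP(\theta_M)$.
By Lemma \ref{lem:adm}(i) and Theorem \ref{thm:minors}(ii), the matrix $H_M(f)$ is totally nonnegative.
The columns of any one minor form a set that is $\varphi$-admissible for some $\varphi$ with $\theta_M<\pi-\varphi$. Hence the positivity statement follows from Theorem \ref{thm:minors}(i).

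It remains to exclude $\theta>\theta_M$, and we may assume that $\theta<\pi/2$.
Take $h(z)=\sum_m h_mz^m$ as in Lemma \ref{lem:sharp}. Factor it as $h=uf$, where $f\in\cP(\theta)$ collects the zeros of $h$ in $S(\theta)$.
Then $u(z)=\sum_iu_iz^i$ is real and $\deg u<\lfloor D/M\rfloor$. We have
\[
h_{Mj}=\sum_iu_ia_{Mj-i}\qquad\text{for }0\le j\le\lfloor D/M\rfloor.
\]
If $H_M(f)$ were totally nonnegative, then by Theorem \ref{thm:tp}(ii) this sequence would have at most $\deg u$ sign changes.
However, the sign of $h_{Mj}$ is $(-1)^{Mj}=(-1)^j$, so it has $\lfloor D/M\rfloor$ sign changes.
Therefore $H_M(f)$ is not totally nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
Both assertions of total nonnegativity follow from Theorem \ref{thm:minors}(ii) together with parts (ii) and (iii) of Lemma \ref{lem:adm}.
Taking $C=3\Z$ and applying Theorem \ref{thm:main} shows that $\pi/3$ is the largest possible angle in (i).
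\end{proof}

\section{Interlacing}

We now return to statements of Hermite--Biehler type.
Given $M\ge2$, the sections $g^{\langle0\rangle},\ldots,g^{\langle M-1\rangle}$ of a polynomial $g$ are defined by
\[
g(z)=\sum_{r=0}^{M-1}z^rg^{\langle r\rangle}(z^M).
\]
The total nonnegativity of $H_M(g)$ is a strong form of interlacing for these sections, called full interlacing by Athanasiadis and Wagner \cite{AW}.
In applications, $g$ usually contains a power of
\[
b(z)=1+z+\cdots+z^{M-1},
\]
whose zeros need not lie in $S(\theta_M)$.
Such a factor can be handled by the discrete Rolle argument that is familiar from the theory of B-splines.

\begin{thm}\label{thm:interlace}
Let $M\ge2$, $d\ge0$, $f\in\cP(\theta_M)$ and $g=b^df$. Then $H_M(g)$ is totally nonnegative.
Moreover, the nonzero sections of $g$ have only real, nonpositive zeros, and they satisfy $g^{\langle s\rangle}\preceq g^{\langle r\rangle}$ for $r<s$.
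\end{thm}

\begin{proof}
We prove the first assertion by induction on $d$. The case $d=0$ is Theorem \ref{thm:main}.
Suppose that $H_M(g)$ is totally nonnegative.
Up to a shift and a reversal, the linear combinations of $k$ consecutive columns of $H_M(g)$ are the coefficient sequences of the polynomials $g(z)w(z^M)$ with $\deg w\le k-1$.
Theorem \ref{thm:tp}(ii) therefore gives $V(g(z)w(z^M))\le\deg w$ for every real $w\neq0$.

Multiplying a nonzero real polynomial by $1-z$ increases $V$ by at least one; this is the basic step in the proof of Descartes' rule. Since
\[
(1-z)\,b(z)g(z)w(z^M)=g(z)\,(1-z^M)w(z^M),
\]
we obtain $V(b(z)g(z)w(z^M))\le\deg w$.

Let $A$ consist of finitely many consecutive columns of $H_M(bg)$, restricted to a finite interval of rows containing all of their nonzero entries.
Any $k$ consecutive columns of $A$ have a positive minor of order $k$, namely the triangular minor that uses row $Mj$ for column $j$.
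By the preceding bound and Theorem \ref{thm:tp}(iii), all of their minors of order $k$ are nonnegative.
By the Cauchy--Binet formula and parts (iv) and (i) of Theorem \ref{thm:tp}, all minors of $(t^{(i-j)^2})A$ are positive for $0<t<1$.
Letting $t\to0$ completes the induction.

For the second assertion, fix $r<s$ and let
\[
p(z)=g^{\langle r\rangle}(z^2)+zg^{\langle s\rangle}(z^2).
\]
The rows of $H_M(g)$ with index congruent to $-s$ or $-r$ modulo $M$ form the matrix $H_2(p)$, which is thus totally nonnegative.
If $f$ has positive coefficients, then $p$ is zero or has positive coefficients.
In the latter case $p$ is weakly Hurwitz stable, trivially if $\deg p\le1$ and by Theorem \ref{thm:hkk} otherwise.
By \eqref{eq:path} and the continuity of zeros, $p$ is zero or weakly Hurwitz stable for every $f\in\cP(\theta_M)$.

If both sections are nonzero, Theorem \ref{thm:hb} now gives the result.
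If only one is nonzero, then $p$ is even or odd, so its zeros lie on the imaginary axis and the zeros of that section are real and nonpositive.
\end{proof}

The Ehrhart series of a lattice polytope $Q$ of dimension $d-1$ has the form $h^*(Q;z)/(1-z)^d$, where $h^*(Q;0)=1$.
Brenti and Welker \cite{BW}, Beck and Stapledon \cite{BS} and Jochemko \cite{Jochemko} showed that $h^*(MQ;z)$ is real-rooted for large $M$. Their uniform bounds on $M$ depend on the dimension or the degree.
The following criterion depends on neither.

\begin{cor}
If all zeros of $h^*(Q;z)$ lie in $S(\theta)$ with $\theta<\pi/2$, then $h^*(MQ;z)$ has only real zeros for every even $M$ and for every odd $M\ge\max\{3,\pi/(\pi-2\theta)\}$.
\end{cor}

\begin{proof}
For these $M$ we have $\theta\le\theta_M$. Since
\[
\frac{h^*(Q;z)}{(1-z)^d}=\frac{b(z)^dh^*(Q;z)}{(1-z^M)^d},
\]
the polynomial $h^*(MQ;z)$ is the section of index $0$ of $b(z)^dh^*(Q;z)$. Now apply Theorem \ref{thm:interlace}.
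\end{proof}

We also obtain a condition on the zeros for the problem that motivated \cite{GM,GS}.
Let $g(z)=\sum_ig_iz^i$ satisfy $g(1)=M$, and let $g^{[\ell]}_i$ be the coefficient of $z^i$ in $g(z)g(z^M)\cdots g(z^{M^{\ell-1}})$.
The subdivision scheme of $g$ is said to converge to the continuous function $\phi$ if $\sup_{i\in\Z}|g^{[\ell]}_i-\phi(i/M^\ell)|\to0$.
In that case $\phi$ is refinable, that is, $\phi(x)=\sum_ig_i\phi(Mx-i)$.

\begin{cor}
Let $g$ be as in Theorem \ref{thm:interlace} with $g(1)=M$, and suppose that its subdivision scheme converges to $\phi$.
Then $\det(\phi(x_r-j_s))_{r,s=1}^k\ge0$ for all real numbers $x_1<\cdots<x_k$ and all integers $j_1<\cdots<j_k$.
\end{cor}

\begin{proof}
The matrix $(g_{i-Mj})_{i,j}$ arises from $H_M(g)$ by reversing both the rows and the columns, so it is totally nonnegative.
By the Cauchy--Binet formula, so is its $\ell$-th power $(g^{[\ell]}_{i-M^\ell j})_{i,j}$.
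Take the rows $\lfloor M^\ell x_r\rfloor$ and the columns $j_s$, and let $\ell\to\infty$.
\end{proof}

Theorem \ref{thm:gaps}(i) shows that, for $M=3$, only a lower bound on the spacing of the columns matters.
For larger $M$, our proof of Lemma \ref{lem:adm}(i) needs the columns to lie in one residue class, and we have not been able to remove this restriction.

\begin{prob}
Let $M\ge5$ be odd, and suppose that distinct elements of $C$ differ by at least $M$. Is $T_C(f)$ totally nonnegative for all $f\in\cP(\theta_M)$?
\end{prob}

We also do not know the best angle in Theorem \ref{thm:gaps}(ii). By the results above, it lies between $\pi/4$ and $\pi/3$.

\end{document}
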